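\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,bm,enumitem,shuffle}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=red]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bpsi}{{\bm\psi}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
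\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Transform formulas for signature SDEs from a pathwise perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuchiero, Svaluto-Ferro and Teichmann proved that the signature of a signature stochastic differential equation (SDE) is an affine and polynomial process, and that its Fourier--Laplace transform and its moments are given by tensor algebra valued Riccati and linear equations. We give a short, self-contained proof of this theorem in its full generality. The duality theorem for martingale problems is replaced by an identity that holds path by path and in which the generator cancels. One computation gives both formulas, and the moment condition on the generator term is reduced to the almost sure finiteness of an integral. As a complement, we show that the remaining regularity conditions hold automatically for entire maps on open state spaces.
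\end{abstract}

\noindent\textbf{Keywords:} signature SDEs; affine transform formula; moment formula; entire maps of group-like elements\\
\textbf{MSC (2020):} 60L10; 60G44; 60H10

\tableofcontents

\section{Introduction}

Affine and polynomial processes owe their popularity to the fact that many of their expectations can be found by solving ordinary differential equations (ODEs): a Riccati equation for exponentials \cite{DFS}, and a linear equation for polynomials \cite{CKT}. Cuchiero, Svaluto-Ferro and Teichmann \cite{CST} found the same structure in a large class of path-dependent diffusions. These are the \emph{signature SDEs}
\begin{equation}\label{eq:sde}
dX_t=b(\X_t)\,dt+\sqrt{a(\X_t)}\,dB_t,\qquad X_0=x_0,\tag{Sig-SDE}
\end{equation}
where $\X$ is the signature of $X$ and the entries of $b$ and $a$ are convergent, possibly infinite, linear combinations of its components.

The purpose of this article is to give a simpler proof of their main result, \cite[Theorem~1.1]{CST}, whose precise form is \cite[Theorems~4.11 and~4.15]{CST}. We first state it in brief and refer to Theorem~\ref{thm:main} for the hypotheses.

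\begin{theorem}\label{thm:intro}
Under the conditions of \cite{CST}, the signature $\X$ of a solution of \eqref{eq:sde} is an affine and polynomial process, and
\[
\E[\exp(\pair{\bu}{\X_T})]=\exp(\pair{\bpsi(T)}{\X_0}),\qquad
\E[\pair{\bu}{\X_T}]=\pair{\bc(T)}{\X_0}.
\]
Here $\partial_t\bpsi=R(\bpsi)$, $\partial_t\bc=L(\bc)$ and $\bpsi(0)=\bc(0)=\bu$, with $R$ and $L$ given by \eqref{eq:LR}. Of the two moment conditions imposed there on each formula, the second can be replaced by the almost sure finiteness of an integral.
\end{theorem}

Let us explain the idea in the affine case. Fix $\tau\le T$ and consider
\[
H_t=\int_0^t\exp(\pair{\bu}{\X_r})\,dr+\int_0^{\tau-t}\exp(\pair{\bpsi(s)}{\X_t})\,ds,\qquad t\in[0,\tau].
\]
Path by path, $H-H_0$ is an integral over $s$ of the local martingales that It\^o's formula attaches to the \emph{fixed} coefficients $\bpsi(s)$, see Lemma~\ref{lem:identity}. This gives $\E[H_\tau]=H_0$, and differentiating in $\tau$ gives the transform formula. As $R$ does not occur in $H$, localization can be removed without any moment bound on $R$. The polynomial case is the same argument with the identity map in place of $\exp$.

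Two routes to such formulas appear in the literature. The proof in \cite{CST} first develops an affine theory and a parallel polynomial theory on general subsets of the extended tensor algebra. In each of them, moment bounds turn local martingales into true martingales, and the duality theorem of Ethier and Kurtz \cite[Lemma~4.4.10 and Theorem~4.4.11]{EK} is then applied. The extensions to jump-diffusions \cite{CPS1,CPS2} also rest on duality. The second route applies an It\^o formula for infinite signature series \cite{AGH} directly to $\pair{\bpsi(T-t)}{\X_t}$, as in \cite[Theorem~4.1]{AG}. It requires control of the series along the moving coefficient $\bpsi(T-t)$. The hypotheses of \cite{CST} bound the truncations only for each fixed coefficient, so this route does not give the theorem as stated. The proof below works under those hypotheses and uses only the finite dimensional It\^o formula, optional stopping, Fubini's theorem and dominated convergence.

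Several of its ingredients are not new. Lemma~\ref{lem:product}, the truncation argument for the martingale property and the derivation of the transport equation are shortened versions of arguments in \cite{CST}. Exchanging two integrals over a triangle and differentiating in its size is the idea behind \cite[Lemma~4.4.10]{EK}; see \cite[Theorem~E]{FV} for a refinement with stopping times. What we change is that the exchange is made before any expectation is taken, much as forward rates are integrated over maturities in \cite{HJM}. This produces the process $H$ and removes the moment condition on the generator. Like \cite{CST}, we take solutions of the SDE and of the ODEs as given. Existence results for the Brownian signature, and obstructions to global convergence in the Riccati case, can be found in \cite{AAS}.

Section~\ref{sec:prelim} fixes the notation and proves the product rule for infinite series. Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:concrete}, which that proof does not use, treats open state spaces and gives an example in which the omitted moment condition fails.

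\section{Preliminaries}\label{sec:prelim}

We work in the setting of \cite{CST}. Fix $T>0$ and a probability space with a right continuous filtration $(\Fcal_t)_{t\in[0,T]}$, which we may assume to be complete.

\subsection{Signature and shuffle product}

Let $I=(i_1,\dots,i_n)$ range over the words in the letters $1,\dots,d$, including the empty word $\emptyset$. We write $|I|=n$ for the length, and $Ij$ for $I$ followed by $j$. The \emph{extended tensor algebra} $T((\R^d))$ consists of the formal series $\bu=\sum_I\bu_Ie_I$ with real coefficients, with the concatenation product $\otimes$. Its complexification is $T((\C^d))$. We denote by $\pi_n\bu$ the part of $\bu$ carried by words of length $n$ and put $\bu^{\le N}=\sum_{n\le N}\pi_n\bu$. If $\bu$ is \emph{finite}, meaning that $\bu=\bu^{\le N}$ for some $N$, we set $\pair{\bu}{\bx}=\sum_I\bu_I\bx_I$. The \emph{shifts} of $\bu$ are the vector $\bu^{(1)}$ and the matrix $\bu^{(2)}$ with entries
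\[
\bu^{(1)}_j=\sum_I\bu_{Ij}\,e_I,\qquad
\bu^{(2)}_{ij}=\sum_I\bu_{Iij}\,e_I=(\bu^{(1)}_j)^{(1)}_i .
\]
Vectors and matrices of series are paired with $\bx$ entry by entry.

The \emph{shuffle product} $e_I\shuffle e_J$ is the sum, with multiplicities, of the $e_K$ over all order preserving interlacings $K$ of $I$ and $J$. Since lengths add, it extends bilinearly to $T((\C^d))$. An element $\bx\in T((\R^d))$ is \emph{group-like} if $\bx_\emptyset=1$ and $\pair{e_I\shuffle e_J}{\bx}=\bx_I\bx_J$ for all $I,J$.

The \emph{signature} of a continuous $\R^d$-valued semimartingale $X$ is defined by the Stratonovich integrals
\begin{equation}\label{eq:sig}
\pair{e_\emptyset}{\X_t}=1,\qquad
\pair{e_{Ij}}{\X_t}=\int_0^t\pair{e_I}{\X_r}\circ dX^j_r .
\end{equation}
Thus $\X_0=e_\emptyset$. The Stratonovich product rule and induction on $|I|+|J|$ give the classical fact that $\X$ is group-like, cf.~\cite{Ree}.

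\subsection{State space and dual elements}

Fix an arbitrary set $S\subseteq\R^d$ and let $\Scal$ be the set of group-like $\bx$ with $\pi_1\bx\in S$. Fix also a partition $(\Pi_k)_k$ of the set of words, each block of which consists of words of a single length. We assume that it is \emph{shuffle-compatible}: for all $k,l$ there is an index $k\shuffle l$ such that $e_I\shuffle e_J$ is carried by $\Pi_{k\shuffle l}$ whenever $I\in\Pi_k$ and $J\in\Pi_l$. Writing $\bu_{[k]}=\sum_{I\in\Pi_k}\bu_Ie_I$, put
\[
|\bu|_\bx=\sum_k|\pair{\bu_{[k]}}{\bx}|,\qquad
\Scal^*=\{\bu\in T((\C^d))\colon |\bu|_\bx<\infty\text{ for all }\bx\in\Scal\}.
\]
For $\bu\in\Scal^*$ and $\bx\in\Scal$ let $\pair{\bu}{\bx}=\sum_k\pair{\bu_{[k]}}{\bx}$. The numbers $\pair{\bu^{\le N}}{\bx}$ converge to $\pair{\bu}{\bx}$ and are bounded in modulus by $|\bu|_\bx$. When words are partitioned by length, the functions $\pair{\bu}{\cdot}$ are called \emph{entire maps}.

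\begin{lemma}\label{lem:product}
If $\bu,\bv\in\Scal^*$, then $\bu\shuffle\bv\in\Scal^*$ and $\pair{\bu\shuffle\bv}{\bx}=\pair{\bu}{\bx}\pair{\bv}{\bx}$ for all $\bx\in\Scal$.
\end{lemma}

\begin{proof}
We have the finite sum $(\bu\shuffle\bv)_{[m]}=\sum_{k\shuffle l=m}\bu_{[k]}\shuffle\bv_{[l]}$. As $\bx$ is group-like, the series $\sum_m\pair{(\bu\shuffle\bv)_{[m]}}{\bx}$ is therefore a regrouping of the absolutely convergent double series $\sum_{k,l}\pair{\bu_{[k]}}{\bx}\pair{\bv_{[l]}}{\bx}$.
\end{proof}

\section{Signature SDEs and their transform formulas}\label{sec:main}

\subsection{Vector fields and admissible coefficients}

Let $X$ solve \eqref{eq:sde} for a $d$-dimensional Brownian motion $B$, with $X-X_0$ taking values in $S$. Here $b$ is $\R^d$-valued, $a$ takes values in the symmetric positive semidefinite matrices, and $b_i=\pair{\bb^i}{\cdot}$, $a_{ij}=\pair{\ba^{ij}}{\cdot}$ on $\Scal$ for some $\bb^i,\ba^{ij}\in\Scal^*$. Define
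\begin{equation}\label{eq:LR}
\begin{aligned}
L(\bu)&=\bb^\top\shuffle\bu^{(1)}+\tfrac12\tr\big(\ba\shuffle\bu^{(2)}\big),\\
R(\bu)&=L(\bu)+\tfrac12\tr\big(\ba\shuffle\bu^{(1)}\shuffle(\bu^{(1)})^\top\big).
\end{aligned}
\end{equation}
To treat both cases together, we set
\[
(\varphi,V,\theta)=
\begin{cases}
(\exp,R,1)&\text{in the \emph{affine case}},\\
(\mathrm{id},L,0)&\text{in the \emph{polynomial case}},
\end{cases}
\qquad\text{so that}\quad\varphi''=\theta\varphi'.
\]
If the entries of $\bu^{(1)}$ and $\bu^{(2)}$ lie in $\Scal^*$, then Lemma~\ref{lem:product} gives $V(\bu)\in\Scal^*$ and
\begin{equation}\label{eq:V}
\pair{V(\bu)}{\bx}=b(\bx)^\top\pair{\bu^{(1)}}{\bx}
+\tfrac12\tr\big(a(\bx)\pair{\bu^{(2)}}{\bx}\big)
+\tfrac\theta2\pair{\bu^{(1)}}{\bx}^\top a(\bx)\pair{\bu^{(1)}}{\bx}.
\end{equation}
The next definition collects the standing hypotheses of \cite{CST}.

\begin{definition}\label{def:adm}
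An element $\bu\in\Scal^*$ is \emph{admissible} if
\begin{itemize}
\item the entries of $\bu^{(1)}$ and $\bu^{(2)}$ lie in $\Scal^*$,
\item the processes $\pair{\bu}{\X}$ and $\pair{V(\bu)}{\X}$ are continuous, and
\item the processes $\sup_N|\pair{\bu^{\le N}}{\X}|$ and $\sup_N|\pair{V(\bu^{\le N})}{\X}|$ are locally bounded.
\end{itemize}
A family $(\bpsi(s))_{s\in[0,T]}$ of admissible elements is a \emph{solution starting at $\bu$} if
\begin{equation}\label{eq:ode}
\bpsi(s)=\bu+\int_0^sV(\bpsi(r))\,dr
\end{equation}
holds componentwise and $\int_0^T|V(\bpsi(r))|_\bx\,dr<\infty$ for every $\bx\in\Scal$.
\end{definition}

For admissible $\bu$ put
\[
M^\bu_t=\varphi(\pair{\bu}{\X_t})-\varphi(\pair{\bu}{\X_0})
-\int_0^t\varphi'(\pair{\bu}{\X_r})\pair{V(\bu)}{\X_r}\,dr .
\]
Given a set $\Ucal$ of admissible elements, the process $\X$ is called \emph{$\Ucal$-affine} in the affine case, and \emph{$\Ucal$-polynomial} in the polynomial case, if $M^\bu$ is a local martingale for every $\bu\in\Ucal$. These are the martingale problems of \cite[Definitions~3.3 and~3.12]{CST}.

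\subsection{A pathwise identity}

The following lemma is deterministic. Note that $G$ does not appear on the right hand side of \eqref{eq:identity}.

\begin{lemma}\label{lem:identity}
Let $F,G\colon[0,T]^2\to\C$ be Borel functions, with $F$ bounded and $G$ integrable, such that
\begin{equation}\label{eq:FG}
F(s,t)=F(0,t)+\int_0^sG(r,t)\,dr,\qquad s,t\in[0,T].
\end{equation}
For almost every $s$ define $M(s,t)=F(s,t)-F(s,0)-\int_0^tG(s,r)\,dr$. Then, for $0\le t\le\tau\le T$,
\begin{equation}\label{eq:identity}
\int_0^\tau M\big(s,t\wedge(\tau-s)\big)\,ds=H_t-H_0,
\end{equation}
where $H_t=\int_0^tF(0,r)\,dr+\int_0^{\tau-t}F(s,t)\,ds$.
\end{lemma}

\begin{proof}
Splitting the integral at $s=\tau-t$ gives
\[
\int_0^\tau F\big(s,t\wedge(\tau-s)\big)\,ds=\int_0^{\tau-t}F(s,t)\,ds+\int_0^tF(\tau-r,r)\,dr,
\]
while Fubini's theorem and \eqref{eq:FG} give
\[
\int_0^\tau\!\int_0^{t\wedge(\tau-s)}G(s,r)\,dr\,ds
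=\int_0^t\!\int_0^{\tau-r}G(s,r)\,ds\,dr
=\int_0^t\big(F(\tau-r,r)-F(0,r)\big)\,dr .
\]
The difference of the two lines is $H_t$, and $\int_0^\tau F(s,0)\,ds=H_0$.
\end{proof}

\subsection{The affine and the polynomial case}

Parts (i) and (ii) of the next theorem are the precise form of Theorem~\ref{thm:intro}. Part (iii) is included because it also belongs to \cite[Theorem~4.11]{CST}.

\begin{theorem}\label{thm:main}
Let $\Ucal$ be a set of admissible elements.
\begin{enumerate}
\item The process $\X$ is $\Ucal$-affine in the affine case and $\Ucal$-polynomial in the polynomial case.

\item Let $\bpsi$ be a solution starting at $\bu$ and put
\[
F(s,t)=\varphi(\pair{\bpsi(s)}{\X_t}),\qquad
G(s,t)=\varphi'(\pair{\bpsi(s)}{\X_t})\pair{V(\bpsi(s))}{\X_t}.
\]
Assume that $F^*:=\sup_{s,t\le T}|F(s,t)|$ is integrable and that
\begin{equation}\label{eq:as}
\int_0^T\!\int_0^T|G(s,t)|\,ds\,dt<\infty\qquad\text{almost surely.}
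\end{equation}
Then $\E[\varphi(\pair{\bu}{\X_t})]=\varphi(\pair{\bpsi(t)}{\X_0})$ for every $t\in[0,T]$.

\item In the affine case, assume for all $\bu\in\Ucal$ and all words $I$ that the set $\Ucal_{I,\bu}=\{y\in\R\colon\bu+ye_I\in\Ucal\}$ is contained in the closure of its interior, and that
\begin{equation}\label{eq:tr}
\E\Big[\sup_{t\le T}\Big(1+|\pair{e_I}{\X_t}|+\sup_N|\pair{R(\bu)^{\le N}}{\X_t}|\Big)|\exp(\pair{\bu}{\X_t})|\Big]<\infty .
\end{equation}
Then $v(t,\bu)=\E[\exp(\pair{\bu}{\X_t})]$ solves the transport equation
\[
\partial_tv(t,\bu)=\lim_{N\to\infty}\sum_{|I|\le N}R(\bu)_I\,\partial_Iv(t,\bu),
\qquad v(0,\bu)=\exp(\pair{\bu}{\X_0}),
\]
where $\partial_Iv(t,\bu)$ is the derivative at $0$ of $y\mapsto v(t,\bu+ye_I)$ along $\Ucal_{I,\bu}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\bv$ be finite and $Y=\pair{\bv}{\X}$. Applying \eqref{eq:sig} to $\bv$ and then to $\bv^{(1)}_j$, we get
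\[
dY=\sum_j\pair{\bv^{(1)}_j}{\X}\circ dX^j
=\pair{\bv^{(1)}}{\X}^\top dX+\tfrac12\tr\big(a(\X)\pair{\bv^{(2)}}{\X}\big)\,dt .
\]
By It\^o's formula, $\varphi''=\theta\varphi'$ and \eqref{eq:V}, the drift of $\varphi(Y)$ is $\varphi'(Y)\pair{V(\bv)}{\X}$. So $M^\bv$ is a local martingale.

Now let $\bu$ be admissible. The shifts of $\bu^{\le N}$ are the truncations of $\bu^{(1)}$ and $\bu^{(2)}$ at levels $N-1$ and $N-2$. Hence \eqref{eq:V} gives $\pair{V(\bu^{\le N})}{\bx}\to\pair{V(\bu)}{\bx}$ on $\Scal$. Stop at any time up to which the two suprema in Definition~\ref{def:adm} are bounded. The stopped processes $M^{\bu^{\le N}}$ are then martingales, bounded uniformly in $N$. By bounded convergence they tend pointwise to the stopped process $M^\bu$, and this limit is a martingale.

\smallskip
(ii) Pair \eqref{eq:ode} with $\bx^{\le N}$, where $\bx\in\Scal$, and let $N\to\infty$, using $|V(\bpsi(r))|_\bx$ as dominating function. This shows that $s\mapsto\pair{\bpsi(s)}{\bx}$ is absolutely continuous with derivative $\pair{V(\bpsi(s))}{\bx}$. The chain rule at $\bx=\X_t$ gives \eqref{eq:FG}, so Lemma~\ref{lem:identity} applies to almost every path. Its function $M(s,\cdot)$ is $M^{\bpsi(s)}$, a local martingale by (i). Since all pairings are pointwise limits of finite sums, $F$ and $G$ are jointly measurable, Borel in $s$ and progressive in $(t,\omega)$.

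Fix $\tau\le T$ and define the stopping times
\[
\rho_k=\tau\wedge\inf\Big\{t\colon\int_0^t\!\int_0^T|G(s,r)|\,ds\,dr\ge k\Big\}.
\]
On $[0,\rho_k]$ we have $|M(s,\cdot)|\le D_s:=2F^*+\int_0^{\rho_k}|G(s,r)|\,dr$, and
\[
\int_0^T\E[D_s]\,ds\le 2T\,\E[F^*]+k<\infty .
\]
Thus $D_s$ is integrable for almost every $s\le\tau$, and for these $s$ optional stopping gives $\E[M(s,\rho_k\wedge(\tau-s))]=0$. Taking expectations in \eqref{eq:identity} at $t=\rho_k$, we obtain $\E[H_{\rho_k}]=H_0$ by Fubini's theorem.

By \eqref{eq:as}, almost surely $\rho_k=\tau$ for large $k$. Since $|H|\le TF^*$, it follows that $\E[H_\tau]=H_0$, that is,
\[
\int_0^\tau\E[\varphi(\pair{\bu}{\X_t})]\,dt=\int_0^\tau\varphi(\pair{\bpsi(t)}{\X_0})\,dt,\qquad\tau\in[0,T].
\]
Both integrands are continuous, the left one by dominated convergence. Hence they agree on $[0,T]$.

\smallskip
(iii) Put $Z_t=\exp(\pair{\bu}{\X_t})$. By \eqref{eq:tr}, $\sup_t|M^\bu_t|$ is integrable, so $\E[M^\bu_t]=0$. By \eqref{eq:tr} and dominated convergence, $t\mapsto\E[\pair{R(\bu)}{\X_t}Z_t]$ is continuous and
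\[
\partial_tv(t,\bu)=\E[\pair{R(\bu)}{\X_t}Z_t]=\lim_{N\to\infty}\sum_{|I|\le N}R(\bu)_I\,\E[\pair{e_I}{\X_t}Z_t].
\]
Let $\xi=\pair{e_I}{\X_t}$ and $y_0\in\Ucal_{I,\bu}\setminus\{0\}$. For $y\ne0$ between $0$ and $y_0$ we have
\[
\Big|\frac{e^{y\xi}-1}{y}\,Z_t\Big|\le|\xi|\,\big(|Z_t|+|\exp(\pair{\bu+y_0e_I}{\X_t})|\big),
\]
and the right hand side is integrable by \eqref{eq:tr}. Dominated convergence, on each side from which $\Ucal_{I,\bu}$ accumulates at $0$, gives $\partial_Iv(t,\bu)=\E[\xi Z_t]$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorems~4.11 and~4.15]{CST}, for every $S$ and every shuffle-compatible partition. The hypotheses of (i) and (iii) are the same as there. For (ii), the conditions taken from \cite[Theorems~3.5 and~3.15]{CST} are $\E[F^*]<\infty$ and
\begin{equation}\label{eq:old}
\E\Big[\sup_{s,t\le T}|G(s,t)|\Big]<\infty,
\end{equation}
which implies \eqref{eq:as}. Under \eqref{eq:old} the stopping times are not even needed: one takes expectations in \eqref{eq:identity} at $t=\tau$ and differentiates.
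\end{remark}

\section{Concrete specifications}\label{sec:concrete}

\subsection{Open state spaces}

Suppose that $S$ is open, for instance $S=\R^d$, and that words are partitioned by length. We show that admissibility and \eqref{eq:as} then need no verification, because the series converge locally uniformly for the product topology on $\Scal$. This type of convergence is discussed in \cite[Remark~4.12]{CST}, where sufficient conditions are announced.

We use three classical results.
\begin{itemize}
\item \emph{Ree's theorem} \cite{Ree}. The group-like elements are exactly the tensor exponentials $\exp_\otimes(\ell)$ with $\ell=(\ell_n)_n\in\prod_{n\ge1}\mathfrak g_n$, where $\mathfrak g_1=\R^d$ and $\mathfrak g_{n+1}=[\R^d,\mathfrak g_n]$.
\item \emph{The Brudnyi--Ganzburg inequality} \cite{BG}. Let $K\subset\R^D$ be a convex body and let $K'\subseteq K$ have Lebesgue measure $(1-\varepsilon)|K|>0$. Every real polynomial $P$ of degree at most $n$ satisfies $\sup_K|P|\le\kappa^n\sup_{K'}|P|$, where $\kappa=y+\sqrt{y^2-1}$ and $y=(1+\varepsilon^{1/D})/(1-\varepsilon^{1/D})$. In particular $\kappa\to1$ as $\varepsilon\to0$.
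\item \emph{Markov's inequality}. A real polynomial $g$ of degree at most $n$ satisfies $|g'(0)|\le n^2h_0^{-1}\sup_{|h|\le h_0}|g(h)|$ for every $h_0>0$.
\end{itemize}
Part (i) below is modelled on the fact that holomorphic functions on $\C^{\mathbb N}$ depend on finitely many variables, see \cite{Hir}. Part (ii) is a variant of Leja's polynomial lemma \cite{Leja}.

\begin{proposition}\label{prop:open}
Let $\Pcal_n\subseteq(\C^d)^{\otimes n}$, $n\ge0$, be a \emph{pointwise bounded} family, meaning that $\sup_n\sup_{\bp\in\Pcal_n}|\pair{\bp}{\bx}|<\infty$ for each $\bx\in\Scal$.
\begin{enumerate}
\item There is an $m$ such that all the maps $\bx\mapsto\pair{\bp}{\bx}$ on $\Scal$ depend only on $\bx^{\le m}$.
\item Each point of $\Scal$ has a neighborhood on which $|\pair{\bp}{\cdot}|\le Cq^n$ for all $n$ and all $\bp\in\Pcal_n$, for some $C<\infty$ and $q<1$.
\item The family of shifts $\bp^{(1)}_j$ is pointwise bounded as well.
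\end{enumerate}
\end{proposition}

\begin{proof}
By taking real and imaginary parts we may assume that all $\bp$ are real. The first $m$ levels of $\ell$ and of $\exp_\otimes(\ell)$ are polynomials in each other. Hence $\exp_\otimes$ is a homeomorphism from the Baire space $S\times\prod_{n\ge2}\mathfrak g_n$ onto $\Scal$. For $\bp\in\Pcal_n$, the function $P_\bp(\ell)=\pair{\bp}{\exp_\otimes(\ell)}$ is a polynomial of degree at most $n$. It satisfies $P_\bp(\delta_\lambda\ell)=\lambda^nP_\bp(\ell)$ for the dilations $\delta_\lambda\ell=(\lambda^i\ell_i)_i$. The closed sets $E_k=\{\ell\colon\sup_\bp|P_\bp(\ell)|\le k\}$ increase to the whole space.

(i) By Baire's theorem some $E_k$ contains $O\times\prod_{n>m}\mathfrak g_n$, where $O\subseteq\prod_{n\le m}\mathfrak g_n$ is open and nonempty. For $\xi\in O$ the polynomial $P_\bp(\xi,\cdot)$ is bounded, hence constant. So the polynomial $P_\bp(\xi,\eta)-P_\bp(\xi,0)$ vanishes for $\xi\in O$, and therefore identically.

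(ii) By (i) we may work in the open set $W=S\times\prod_{n=2}^m\mathfrak g_n$ of a finite dimensional space. Given $\xi\in W$, choose $\lambda>1$ and a closed ball $K\subset W$ centered at $\delta_\lambda\xi$. For large $k$, the Brudnyi--Ganzburg inequality with $K'=K\cap E_k$ holds with $\kappa<\lambda$. It gives $|P_\bp|\le k\kappa^n$ on $K$, and so $|P_\bp|\le k(\kappa/\lambda)^n$ on the neighborhood $\delta_{1/\lambda}K$ of $\xi$.

(iii) For $\bx\in\Scal$ and $\bp\in\Pcal_n$, the polynomial $g(h)=\pair{\bp}{\bx\otimes\exp_\otimes(he_j)}$ has degree at most $n$, and $g'(0)=\pair{\bp^{(1)}_j}{\bx}$. By (ii), $|g|\le Cq^n$ on an interval $[-h_0,h_0]$ that does not depend on $\bp$ or $n$. Markov's inequality gives $|g'(0)|\le Cn^2q^n/h_0$, which is bounded in $n$.
\end{proof}

\begin{corollary}\label{cor:open}
Let $S$ be open and let words be partitioned by length. Then every $\bu\in\Scal^*$ is admissible, so that $\X$ is $\Scal^*$-affine and $\Scal^*$-polynomial. Moreover, every solution satisfies \eqref{eq:as}, and the conclusion of Theorem~\ref{thm:main}\textup{(ii)} holds as soon as $\E[F^*]<\infty$.
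\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:open} to $\Pcal_n=\{\pi_n\bu\}$ and then to its first and second shifts. The entries of $\bu^{(1)}$ and $\bu^{(2)}$ lie in $\Scal^*$, and $\pair{\bv}{\bx}$ and $|\bv|_\bx$ are continuous in $\bx$ for every $\bv\in\Scal^*$. By \eqref{eq:V}, the suprema in Definition~\ref{def:adm} are then dominated by continuous functions of $\X$. So $\bu$ is admissible.

Given a solution $\bpsi$, let $\Pcal_n$ consist of the tensors $\int_0^Tw(s)\,\pi_nV(\bpsi(s))\,ds$, where $w$ is complex valued and Borel with $|w|\le1$. This family is pointwise bounded by $J(\bx)=\int_0^T|V(\bpsi(s))|_\bx\,ds$. Proposition~\ref{prop:open}(ii) gives, locally in $\bx$,
\[
\int_0^T|\pair{\pi_nV(\bpsi(s))}{\bx}|\,ds\le Cq^n .
\]
Hence $J$ is locally bounded, and so it is bounded on the compact set $\{\X_t\colon t\le T\}$. Since $|\pair{\bpsi(s)}{\bx}|\le|\bu|_\bx+J(\bx)$, condition \eqref{eq:as} follows.
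\end{proof}

\subsection{Brownian motion}

Finally, we show that Theorem~\ref{thm:main}(ii) covers cases in which \eqref{eq:old} fails.

\begin{example}
Take $d=1$, $S=\R$ and $X=B$ in the polynomial case. The elements of $\Scal^*$ are the sequences of derivatives at $0$ of entire functions, and $L$ acts as $\frac12\partial_z^2$. With $\lambda_k=\exp(k^3)$, put
\[
h(s,z)=\sum_{k\ge1}\frac1{\sqrt{1+2\lambda_ks}}\exp\Big(-\frac{\lambda_k(z-k)^2}{1+2\lambda_ks}\Big).
\]
Each term solves $\partial_sh=\frac12\partial_z^2h$. Since $\lambda_k/(1+2\lambda_ks)\ge1/(1+2T)$, the series converges locally uniformly on $[0,T]\times\C$ and is bounded on $[0,T]\times\R$. By Cauchy's estimates, $\bc(s)=(\partial_z^nh(s,0))_n$ satisfies \eqref{eq:ode} and $\sup_s|L(\bc(s))|_\bx<\infty$. As $F(s,t)=h(s,B_t)$ is bounded, Corollary~\ref{cor:open} applies.

On the other hand, $G(0,t)=\frac12\partial_z^2h(0,B_t)$. At $z=k$ the $k$-th term contributes $-2\lambda_k$ to $\partial_z^2h(0,z)$. For $j\ne k$ the $j$-th term contributes $(4y^2-2y)e^{-y}/(k-j)^2$ with $y=\lambda_j(k-j)^2$. Thus $\frac12|\partial_z^2h(0,k)|\ge\lambda_k-C$ for a constant $C$. Brownian motion hits $k$ before time $T$ with probability at least $c\exp(-k^2/T)$ for some $c>0$. It follows that $\E[\sup_t|G(0,t)|]=\infty$.
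\end{example}

\end{document}
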